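\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[itemize]{noitemsep, topsep=0pt}
\setlist[enumerate]{noitemsep, topsep=0pt}

\newcommand{\defterm}{\textbf}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We study the average search cost of $N$ cars that park in $M$ spots according to independent, identically distributed preference lists. This is the retrieval cost of an open-address hash table. Ullman conjectured in 1972 that the uniform distribution minimizes it, and Yao proved this asymptotically for each fixed load factor below one.
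First, we count through parking outcomes to prove that a multiplicative version of the conjecture holds exactly.
Second, we show that the conjecture itself is false whenever $M$ is large and $N/M$ exceeds an absolute constant less than one.
For full tables, our scheme beats uniform hashing by a number of probes per key that stays bounded away from zero as $M\to\infty$.
\end{abstract}

\subjclass{Primary 68P10; Secondary 05A05, 60C05, 68W40}
\keywords{Parking function, parking outcome, open addressing, uniform hashing, Ullman's conjecture, displacement}

\title{Uniform hashing is not exactly optimal:\\
parking outcomes, a reserved spot, and Ullman's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the best way to randomize the search for a parking spot.
A lot has $M$ spots, and $N\le M$ cars enter it one at a time. Each car carries an ordered list of all the spots, tries them in that order, and takes the first vacant one. Its \defterm{cost} is the number of spots it tries. The lists are drawn independently from a probability distribution $\mu$ on the $M!$ orderings, called a \defterm{scheme}. We write $C_N(\mu)$ for the expected average cost of the $N$ cars.

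If cars are read as keys and spots as table cells, this is Ullman's model of open-address hashing \cite{Ullman}, and $C_N(\mu)$ is the expected cost of retrieving a stored key. The scheme in which all orderings are equally likely is \defterm{uniform hashing}. Its value of $C_N$ is
\begin{equation}\label{eq:uniform}
U_N=\frac1N\sum_{m=M-N+1}^{M}\frac{M+1}{m+1}.
\end{equation}
Ullman conjectured that
\begin{equation}\label{eq:ullman}
C_N(\mu)\ge U_N\qquad\text{for all $M$, $N$, and $\mu$.}
\end{equation}

Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} proved an asymptotic lower bound for single hashing, a restricted class of schemes. Building on their work, Yao \cite{Yao} proved that every scheme satisfies $C_N(\mu)\ge\frac1\alpha\log\frac1{1-\alpha}-o(1)=U_N-o(1)$ when $\alpha=N/M<1$ is fixed and $M\to\infty$. Recent papers such as \cite{FKK,FKK2} state Ullman's conjecture in an asymptotic form, which Yao's theorem settles. Knuth calls the exact inequality \eqref{eq:ullman} the strong form of the conjecture and lists it as a research problem \cite[Section~6.4 and Exercise~6.4--57]{Knuth}. To our knowledge it has remained open. Farach-Colton, Krapivin, and Kuszmaul \cite{FKK} showed that uniform hashing can be beaten if one charges only for the most expensive insertion, or if keys may pass over vacant cells. Neither result bears on \eqref{eq:ullman}.

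Two of our steps have counterparts in the work of Celano et al.\ \cite{Celano} on $\ell$-interval parking functions. The first is to sum over the fibers of the outcome map, whose weights factor into one term per car \cite[Section~4.1]{Celano}. For classical parking functions this technique is due to Konheim and Weiss \cite{KW}; see also \cite{Colmenarejo}. The second resembles the device behind their Reserved Spot Lemma \cite[Section~3.2]{Celano}: block a spot with a cone, and observe that cars which never reach it are unaffected. Following the probes that a single cell receives is also a feature of Yao's proof.

In Section~\ref{sec:outcomes}, we extend the fiber formula to arbitrary schemes. We deduce that uniform hashing minimizes the \emph{product} of the expected numbers of failed tries made by successive cars (Theorem~\ref{thm:product}). Conjecture \eqref{eq:ullman} is the same assertion for their sum.

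In Section~\ref{sec:reserved}, we disprove \eqref{eq:ullman}. For all large $M$ and all $N$ with $\alpha_0M\le N\le M$, we construct a scheme with
\[
C_N(\mu)\le U_N-\frac{c}{(M-N+1)^2},
\]
where $\alpha_0<1$ and $c>0$ are absolute constants (Theorem~\ref{thm:main}). In particular, even the weaker bound $C_N(\mu)\ge U_N-o(1)$ fails for $N=M$. The scheme perturbs uniform hashing around one reserved spot, and the analysis compares the real lot with a lot in which that spot is coned off.

Section~\ref{sec:future} collects the questions that remain.

\section{Background}\label{sec:background}

This section fixes notation and recalls the probabilistic facts we use. For hashing, see \cite[Section~6.4]{Knuth}. All logarithms are natural.

\subsection{Schemes and outcomes}

\begin{definition}
Fix a scheme $\mu$. The \defterm{outcome} of the first $J$ cars is the word $y_1\cdots y_J$, where $y_j$ is the spot taken by car $j$. We put $A_j=\{y_1,\dots,y_j\}$. For a set $A$ of spots and $y\notin A$, let $\tau(A,y)$ be the probability that $y$ is the first entry outside $A$ of a list drawn from $\mu$. Let $C'_j$ be the expected cost of car $j+1$, so that $C_N(\mu)=(C'_0+\dots+C'_{N-1})/N$.
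\end{definition}

The least element of a uniformly random $m$-subset of $\{1,\dots,n\}$ has mean $(n+1)/(m+1)$. Hence uniform hashing has $C'_j-1=j/(M+1-j)$, which gives \eqref{eq:uniform}.

\begin{example}\label{ex:linear}
Let $\mu$ be uniform on the cyclic shifts of $12\cdots M$. This is linear probing, the classical parking rule on a circular street, and a car's cost is one more than its displacement. For $M=4$ we have $C'_1=5/4$. The first two cars are adjacent with probability $3/4$, so $C'_2=1+\frac34\cdot\frac34+\frac14\cdot\frac12=27/16$.
\end{example}

\subsection{Sub-Gaussian variables}

Write $\|X\|_p=(\EE|X|^p)^{1/p}$. If $\|X\|_p\le K\sqrt p$ for all $p\ge2$, then for all $t\ge0$,
\begin{equation}\label{eq:subg}
\PP(|X|>t)=O\big(e^{-\gamma t^2/K^2}\big)\qquad\text{and}\qquad \EE e^{t|X|}\le e^{O(1+K^2t^2)},
\end{equation}
where $\gamma>0$ and the implied constants are absolute \cite[Proposition~2.5.2]{Vershynin}. We use the Azuma--Hoeffding inequality in the following form: if $X$ is a sum of martingale differences bounded in absolute value by constants $d_j$, then $\|X\|_p=O\big((p\sum_jd_j^2)^{1/2}\big)$ for all $p\ge2$.

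\section{Counting through outcomes}\label{sec:outcomes}

We begin with the counterpart, for an arbitrary scheme, of the fiber formula in \cite[Section~4.1]{Celano}.

\begin{lemma}[Fiber Formula]\label{lem:fiber}
The first $J$ cars have outcome $y_1\cdots y_J$ with probability $\prod_{j=1}^J\tau(A_{j-1},y_j)$.
\end{lemma}

\begin{proof}
A tuple of lists has this outcome if and only if, for each $j$, the first entry of the $j$th list outside $\{y_1,\dots,y_{j-1}\}$ is $y_j$. So the fiber is a Cartesian product, and the lists are independent.
\end{proof}

\begin{theorem}\label{thm:product}
For every scheme and every $1\le J\le M-1$,
\[
\prod_{j=1}^J(C'_j-1)\ \ge\ \binom MJ^{-1}=\prod_{j=1}^J\frac{j}{M+1-j}.
\]
Equality holds for uniform hashing.
\end{theorem}

\begin{proof}
When the occupied set is $A$, the next car tries $y\in A$ with probability $\tau(A\setminus\{y\},y)$. Thus $C'_j-1=\EE\,d(A_j)$, where $d(A)=\sum_{y\in A}\tau(A\setminus\{y\},y)$. By Lemma~\ref{lem:fiber},
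\[
\EE\prod_{j=1}^J\frac1{d(A_j)}=\sum_{y_1\cdots y_J}\ \prod_{j=1}^J\frac{\tau(A_j\setminus\{y_j\},y_j)}{d(A_j)},
\]
where the sum runs over outcomes of positive probability. The outcomes with a given final set $A_J$ contribute at most $1$ in total. This follows by induction on $J$, because the last factor sums to $1$ over the choices of $y_J\in A_J$. So the expectation is at most $\binom MJ$. Applying Jensen's inequality twice gives
\[
\sum_{j=1}^J\log\EE\,d(A_j)\ \ge\ \EE\log\prod_{j=1}^Jd(A_j)\ \ge\ -\log\binom MJ.\qedhere
\]
\end{proof}

In Example~\ref{ex:linear}, the case $J=2$ reads $11/64\ge1/6$. Theorem~\ref{thm:product} is a quantitative form of Ullman's theorem \cite{Ullman} that a scheme which beats uniform hashing on one car must lose on an earlier car. It does not give \eqref{eq:ullman}, since a proportional saving on a late car is worth more than the same proportional loss on an early one.

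\section{A scheme with a reserved spot}\label{sec:reserved}

We now show that the additive statement fails.

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$, $\alpha_0<1$, and $M_0$ with the following property. For all integers $M\ge M_0$ and $\alpha_0M\le N\le M$, some scheme $\mu$ on $M$ spots satisfies
\[
C_N(\mu)\le U_N-\frac{c}{(M-N+1)^2}.
\]
In particular, $\min_\mu C_M(\mu)\le U_M-c$ for all $M\ge M_0$.
\end{theorem}

Lemma~\ref{lem:account} bounds $N(C_N(\mu)-U_N)$ by three terms, which we treat in turn.
\begin{itemize}
\item Reordering the ordinary spots has a negligible effect: Proposition~\ref{prop:sigma1}.
\item The car that takes the reserved spot produces a saving: Proposition~\ref{prop:sigma2}.
\item The remaining costs of the reserved spot are negligible: Proposition~\ref{prop:sigma3}.
\end{itemize}

\subsection{The construction}\label{sec:construction}

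Put $n=M-1$ and $f=M-N$. Let $g_0$ be a large integer, assume that $n\ge g_0^4$, and set
\[
g=\max(f,g_0),\qquad L=\min\big(\log(n/g),\,3\log g\big).
\]
We assume throughout that $L$ exceeds a sufficiently large absolute constant. Define
\[
s=\frac{\log L}{g},\qquad \theta=e^{-3s},\qquad r_m=\eps e^{-sm},\qquad \lambda_m=\sum_{l=m+1}^nr_l=\frac{r_m-r_n}{e^s-1},
\]
where $\eps>0$ is determined by the condition $\lambda_g=L$.

All $O(\cdot)$ constants are absolute. The symbol $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$, uniformly in the other parameters. We write $\tO(X)$ for $O(L^{O(1)}X)$. Since $g\ge e^{L/3}$ and $n/g\ge e^L$, the number
\[
\eta=g^{-1/2}+g/n
\]
satisfies $\tO(\eta)=o(1)$. Since $e^{-sg}=1/L$ and $sn\ge e^L$, we have $\eps=(1+o(1))sL^2$. Consequently,
\begin{equation}\label{eq:sizes}
\frac1g\le s\le\eps=\tO(1/g),\qquad r_n=o(1/g),\qquad \sum_{l\ge1}r_l\,l^{j}=\tO(g^j)\quad(0\le j\le1).
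\end{equation}

\begin{definition}\label{def:scheme}
Call one spot \defterm{reserved} and denote it by $*$. Split the other $n$ spots, the \defterm{ordinary} ones, into zones $B_1,B_2,B_3$ of sizes $n_1\le n_2\le n_3\le n_1+1$. To draw a list, give the ordinary spots independent uniform labels in $[0,1]$, and call a spot \defterm{high} if its label exceeds $\theta$. The \defterm{plain list} consists of the ordinary spots in decreasing order of label, followed by $*$. Independently of the labels, choose one of the following.
\begin{itemize}
\item With probability $1-3\eps$, use the plain list.
\item For each $i\in\{1,2,3\}$, with probability $\eps$, use the list of \defterm{type $i$}. It is obtained by moving the high spots of $B_i$ to the front of the plain list, keeping their order. For type $1$ only, $*$ is also moved, to the position immediately after those spots.
\end{itemize}
Let $\mu$ be the resulting scheme.
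\end{definition}

\begin{example}
Let $B_1=\{1,2\}$, $B_2=\{3,4\}$, and $B_3=\{5,6\}$. Suppose that the plain list is $523614{*}$ and that $5,2,3$ are high. The lists of types $1$, $2$, and $3$ are $2{*}53614$, $352614{*}$, and $523614{*}$.
\end{example}

\begin{remark}
The following motivation is not used in the proof. A car that takes $*$ abandons its search for an ordinary spot, and a fresh car must search in its place. This is profitable if the abandoned search would have been longer, on average, than a fresh one. In our scheme the abandoned search would have continued in $B_2\cup B_3$, so it is longer than usual when $B_1$ holds more than its share of the vacancies. In that same situation $*$ tends to be taken later, when all searches are longer. The favorable case therefore carries more weight. Types $2$ and $3$ are present only to cancel the bias of type $1$ among the ordinary spots.
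\end{remark}

\subsection{Coning off the reserved spot}

The \defterm{state} of the lot is $(a_1,a_2,a_3)$, where $a_i$ is the number of vacant spots in $B_i$. Its \defterm{level} is $m=a_1+a_2+a_3$. We measure its imbalance by
\[
z^{(i)}=3a_i-m,\qquad z=z^{(1)},\qquad \zeta=\max_i|z^{(i)}|,
\]
and we put $u_m=(n+1)/(m+1)$.

In the \defterm{coned lot}, the spot $*$ is blocked from the start. For a state of level $m\ge1$, consider the next car to enter the coned lot. Let $P_i$ be the probability that it parks in $B_i$, and let $R$ be the probability that it tries $*$. Let $\kappa$ be the expected number of ordinary spots it tries. Let $\rho$ be the expected number of ordinary spots it tries after $*$, given that it tries $*$.

\begin{lemma}\label{lem:onecar}
For every state of level $m\ge1$, the following hold.
\begin{enumerate}[(a)]
\item $R=\eps\theta^{a_1}=r_me^{-sz}$.
\item $P_i=a_i/m+O(\eps\zeta/m)$.
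\item $\kappa=u_m+\eps\sum_{i=1}^3G_m(a_i,n_i)$, where
\[
G_m(a,\nu)=\int_\theta^1\Big((\nu-a)(t^a-t^m)+(n-m-\nu+a)(\theta^at^{m-a}-t^m)\Big)\,dt.
\]
\item With $b=m-a_1$, we have $\rho=(1-\theta^{b+1})\dfrac{n-n_1+1}{b+1}+\theta^{b+1}u_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The car tries $*$ exactly when it has type $1$ and no vacant spot of $B_1$ is high.

(b) A plain car parks in $B_i$ with probability $a_i/m$, so the claim is trivial if $\zeta>m/2$. Otherwise every $a_j$ lies in $[m/6,m/2]$. Adding the contributions of the three types gives
\[
\frac{P_i-a_i/m}{\eps}=1-\theta^{a_i}+\sum_{j\ne i}(\theta^{a_j}-\theta^m)\frac{a_i}{m-a_j}+3(\theta^m-1)\frac{a_i}m.
\]
For fixed $m$, the right side vanishes at $a_1=a_2=a_3=m/3$. Its partial derivatives are $O(1/m)$ on $[m/6,m/2]^3$, because $3se^{-3sa}\le1/a$.

(c) A plain car has expected cost $u_m$, and it tries an occupied spot of label $t$ with probability $t^m$. For a car of type $i$, this probability is unchanged if $t\le\theta$. If $t>\theta$, it becomes $t^{a_i}$ for the $n_i-a_i$ occupied spots of $B_i$, and $\theta^{a_i}t^{m-a_i}$ for the other occupied ordinary spots.

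(d) Condition on the car having type $1$ and on no vacant spot of $B_1$ being high. An occupied spot outside $B_1$ with label $t>\theta$ is tried after $*$ with probability $t^b$. Any occupied ordinary spot with label $t\le\theta$ is tried after $*$ with probability $(t/\theta)^{a_1}t^b$. Integrating over $t$ and adding the successful try, we get
\[
\rho=1+(n-n_1-b)\frac{1-\theta^{b+1}}{b+1}+(n-m)\frac{\theta^{b+1}}{m+1},
\]
which rearranges to the stated formula.
\end{proof}

Now let $M$ cars fill the real lot, and let $\PP$ denote the law of this process. Let $S_m$ be the state when level $m$ is first reached, and let $I_m$ be the indicator that $*$ is vacant at that moment. A subscript $m$ on $z^{(i)},z,\zeta,R,\kappa,\rho$ means evaluation at $S_m$. We set $\kappa_0=n+1$. All sums and products over levels end at $n$.

\begin{lemma}\label{lem:account}
We have $N(C_N(\mu)-U_N)\le\Sigma_1+\Sigma_2+\Sigma_3$, where
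\begin{align*}
\Sigma_1&=\sum_{m>f}\EE\big[(1+I_mR_m)(\kappa_m-u_m)\big],\\
\Sigma_2&=\sum_{m>g}\EE\big[I_mR_m(u_m-\rho_m)\big],\\
\Sigma_3&=\sum_{m>f}\Big(\EE R_m-\frac1{m+1}\Big)+\EE[I_f\kappa_f]-1+\eps+\sum_{f<m\le g}u_m\EE[I_mR_m].
\end{align*}
\end{lemma}

\begin{proof}
Consider the first car to arrive at level $m\ge1$. If $*$ were blocked, its expected cost given the past would be $\kappa_m+R_m$. With conditional probability $I_mR_m$, it stops at $*$ instead. This saves $\rho_m$ tries on average and leaves the state unchanged. A second car then arrives at level $m$, with expected cost $\kappa_m+R_m$. So the cars arriving at level $m$ have expected total cost
\[
\EE\big[\kappa_m+R_m+I_mR_m(\kappa_m+R_m-\rho_m)\big].
\]
The first $N=n+1-f$ cars consist of those arriving at levels $m>f$ and, if $I_f=1$, the first car at level $f$. That car has conditional expected cost $\kappa_f+R_f(1-\rho_f)\le\kappa_f$ if $f\ge1$, and cost at most $\kappa_0$ if $f=0$.

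The spot $*$ is taken only once, so $\sum_m\EE[I_mR_m]\le1$ and hence $\sum_m\EE[I_mR_m^2]\le\eps$. By \eqref{eq:uniform}, we have $NU_N=1+\sum_{m>f}(u_m+\frac1{m+1})$. Subtract this, and discard the terms $-\EE[I_mR_m\rho_m]$ with $f<m\le g$.
\end{proof}

Let $\tP$ be the law of the coned lot in which each car is conditioned, given the current state, not to try $*$.

\begin{lemma}\label{lem:tilt}
For every function $F$ of $S_n,\dots,S_m$, we have $\EE[I_mF]=\tE\big[F\prod_{l>m}(1-R_l)\big]$.
\end{lemma}

\begin{proof}
The event $I_m=1$ is the union of the fibers of the outcomes $y_1\cdots y_{n-m}$ that avoid $*$. Apply Lemma~\ref{lem:fiber} to such an outcome. The factor for the car arriving at level $l$ is the probability that, in the coned lot, it takes the prescribed spot without trying $*$. This is $1-R_l$ times the corresponding transition probability of $\tP$. Now multiply by $F$ and sum over the outcomes.
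\end{proof}

\subsection{Fluctuations of the zones}

Let $\PP_0$ be the law of the process in which every car uses its plain list.

\begin{lemma}\label{lem:fluct}
Under each of $\PP$, $\tP$, and $\PP_0$, for $i\in\{1,2,3\}$ and $1\le m\le l\le n$, the following hold.
\begin{enumerate}[(a)]
\item $\|\zeta_m\|_p=O(\sqrt{pm})$ for all $p\ge2$.
\item The mean of $z^{(i)}_m$ is $\tO(\sqrt{m/g})$.
\item The mean of $z^{(i)}_lz^{(i)}_m$ is $2m(1-l/n)+O(\sqrt m)+\tO(\sqrt{lm/g})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$. Let $\chi_m$ indicate that the ordinary spot filled at level $m$ lies in $B_i$. Let $\pi_m$ be its conditional mean given the history up to the moment level $m$ is reached. Under $\PP_0$ we have $\pi_m=a_i/m$, and under the other two laws $\pi_m=P_i+O(R_m)$. Lemma~\ref{lem:onecar}(a) gives
\begin{equation}\label{eq:Rbound}
R_m\le\eps e^{-sm/2}+\eps\,\mathbf 1[\zeta_m>m/2].
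\end{equation}
Since $z^{(i)}_{m-1}=z^{(i)}_m+1-3\chi_m$, we can write
\[
z^{(i)}_{m-1}=\frac{m-1}m\,z^{(i)}_m+\xi_m+\delta_m,\qquad\xi_m=3(\pi_m-\chi_m),\qquad\delta_m=3\Big(\frac{a_i}m-\pi_m\Big).
\]
The $\xi_m$ are martingale differences bounded by $3$. By Lemma~\ref{lem:onecar}(b), \eqref{eq:Rbound}, and $e^{-sm/2}\le(sm)^{-1/2}$,
\begin{equation}\label{eq:drift}
\delta_m=O\big(\eps\zeta_m/m+\eps\sqrt{g/m}\big).
\end{equation}
Dividing the recurrence by $m-1$ and iterating, we obtain
\begin{equation}\label{eq:decomp}
\frac{z^{(i)}_m}m=W_m+D_m,\qquad W_m=\sum_{l>m}\frac{\xi_l}{l-1},\qquad D_m=\frac{z^{(i)}_n}n+\sum_{l>m}\frac{\delta_l}{l-1},
\end{equation}
where $|z^{(i)}_n|\le2$.

The Azuma--Hoeffding inequality gives $\|W_m\|_p=O(\sqrt{p/m})$. Put $K_p=\max_{1\le m\le n}\|\zeta_m\|_p/\sqrt m$. By \eqref{eq:drift},
\[
\|D_m\|_p\le\frac2n+O\Big(\frac{\eps(K_p+\sqrt g)}{\sqrt m}\Big).
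\]
Hence $K_p=O(\sqrt p+\eps K_p+\eps\sqrt g)$. As $\eps\sqrt g=o(1)$, this proves (a). It also gives $\|D_m\|_2=\tO((gm)^{-1/2})$, and (b) follows because $W_m$ has mean zero.

The conditional variance of $\xi_j$ is $9\pi_j(1-\pi_j)$, and $3\pi_j=1+z^{(i)}_j/j-\delta_j$. So $\xi_j^2$ has mean $2+O(j^{-1/2})$. By orthogonality of martingale differences, $W_lW_m$ has mean
\[
\sum_{j>l}\frac{2+O(j^{-1/2})}{(j-1)^2}=\frac2l-\frac2n+O(l^{-3/2}).
\]
By the Cauchy--Schwarz inequality, the other three terms of $(W_l+D_l)(W_m+D_m)$ have mean $\tO((glm)^{-1/2})$. Multiplying by $lm$ proves (c).
\end{proof}

By (a) and \eqref{eq:subg}, the event $\zeta_m>m/4$ has probability $O(e^{-\gamma'm})$ under all three laws, for an absolute constant $\gamma'>0$. To linearize the product in Lemma~\ref{lem:tilt}, define $Q_m$ by
\begin{equation}\label{eq:Q}
-\log(1-R_m)=r_m-sr_mz_m+Q_m.
\end{equation}

\begin{lemma}\label{lem:hazard}
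We have $Q_m\ge0$ for all $m\ge1$. Moreover, the following hold.
\begin{enumerate}[(a)]
\item Under $\PP$ and $\tP$, we have $\sum_{m\ge1}\|Q_m\|_4=\tO(1/g)$.
\item Under $\PP$ and $\tP$, for $m\ge0$, the mean of $\sum_{l>m}R_l$ is at most $\lambda_m+\tO(1/g)$.
\item For $m\ge1$, we have $\tE z_m\ge-\lambda_m-2m/n-\tO(\sqrt m/g)$.
\item $\PP(I_g=1)\le e^{-L}\big(1+\tO(1/g)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R_m=r_me^{-sz_m}\le\eps$, Taylor's theorem gives
\[
0\le Q_m\le R_m^2+s^2z_m^2\max(r_m,R_m).
\]

(a) From \eqref{eq:Rbound}, the exponential tail bound, and $s=o(1)$, we get $\|R_m\|_8=O(\eps e^{-sm/2})$. H\"older's inequality then gives $\|Q_m\|_4=O((\eps^2+\eps s^2m)e^{-sm/2})$. These bounds sum to $O(\eps^2/s+\eps)=\tO(1/g)$.

(b) We have $R_l\le r_l-sr_lz_l+Q_l$. By Lemma~\ref{lem:fluct}(b) and \eqref{eq:sizes}, the variable $X_m=s\sum_{l>m}r_lz_l$ has mean $\tO(1/g)$. Now use (a).

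(c) Take $i=1$ in \eqref{eq:decomp}. Under $\tP$ we have $\pi_l\le P_1/(1-R_l)$, and $3P_1=1+O(\zeta_l/l)$. With Lemma~\ref{lem:onecar}(b), this yields
\[
\delta_l\ge-(1+2\eps)R_l-O(\eps\zeta_l/l).
\]
Since $m/(l-1)\le1$ for $l>m$,
\[
\tE z_m=m\,\tE D_m\ge-\frac{2m}n-(1+2\eps)\sum_{l>m}\tE R_l-O(\eps\sqrt m).
\]
Now apply (b) and $\lambda_m=\tO(1)$.

(d) Lemma~\ref{lem:tilt} and \eqref{eq:Q} give $\PP(I_g=1)\le e^{-L}\,\tE e^{X_g}$. We have $\tE X_g=\tO(1/g)$, and $\|X_g\|_p=\tO(\sqrt{p/g})$ by Lemma~\ref{lem:fluct}(a) and \eqref{eq:sizes}. The claim follows from $e^X\le1+X+X^2e^{|X|}$, the Cauchy--Schwarz inequality, and \eqref{eq:subg}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The saving will have order $n/g^2$. We first show that $\Sigma_1$ is smaller than this.

\begin{proposition}\label{prop:sigma1}
We have $\Sigma_1=\tO(ng^{-5/2})$, and hence $\Sigma_1=o(n/g^2)$.
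\end{proposition}

\begin{proof}
Fix $m\ge1$, and put $\Gamma_m=n\min(s^2m,1/m)$. The functions $\phi_i(v)=G_m((m+v)/3,n_i)$ are entire in $v$. By Lemma~\ref{lem:onecar}(c), we have $\kappa_m-u_m=\eps\Phi_m$, where $\Phi_m=\sum_i\phi_i(z^{(i)}_m)$.

For complex $v$ with $|v|\le m/2$, put $a=(m+v)/3$. Then $a$ and $m-a$ have real part at least $m/6$ and modulus at most $m$. So both differences of powers in the integrand of $G_m$ are $O(sm)$, and both are $O(t^{m/6})$. The interval of integration has length at most $3s$, and $|n_i-n_j|\le1$. Therefore, on this disc,
\[
\phi_i=O(\Gamma_m)\qquad\text{and}\qquad\phi_i-\phi_j=O(\Gamma_m/n).
\]
For real $a\in[0,m]$ the two differences are $O(\min(sm,1))$, so
\begin{equation}\label{eq:Gcrude}
G_m(a,n_i)=O\big(ns\min(sm,1)\big)=O(m\Gamma_m).
\end{equation}

Let $c_{ik}$ be the coefficient of $v^k$ in $\phi_i$. Cauchy's estimates give $c_{ik}=O(\Gamma_m(2/m)^k)$ and $c_{i1}-c_{j1}=O(\Gamma_m/(nm))$. Since $\sum_iz^{(i)}_m=0$, the linear terms of $\Phi_m$ add up to $O(\Gamma_m\zeta_m/(nm))$. We use the Taylor expansion when $\zeta_m\le m/4$, and \eqref{eq:Gcrude} on the exponentially unlikely complementary event. By Lemma~\ref{lem:fluct}(a), this gives
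\begin{equation}\label{eq:Phi}
\Phi_m=\sum_ic_{i0}+\sum_ic_{i2}\big(z^{(i)}_m\big)^2+\mathcal E_m,
\end{equation}
where $|\mathcal E_m|$ has mean $O(\Gamma_mm^{-3/2})$ under both $\PP$ and $\PP_0$.

Under $\PP_0$, the vacant ordinary spots at level $m$ form a uniformly random $m$-subset. Every fixed ordering of the ordinary spots then needs $u_m$ tries on average, so $\EE_0\Phi_m=0$. Subtracting this identity from \eqref{eq:Phi} eliminates the constant term. Lemma~\ref{lem:fluct}(a) and (c), applied to both laws, now give
\[
\EE\Phi_m=\tO\big(\Gamma_mm^{-3/2}+\Gamma_mm^{-1}g^{-1/2}\big),\qquad\EE|\Phi_m|=O(\Gamma_m/m).
\]
Finally, $\sum_m\Gamma_mm^{-3/2}=O(ns^{3/2})$ and $\sum_m\Gamma_m/m=O(ns)$. Hence
\[
|\Sigma_1|\le\eps\sum_{m\ge1}|\EE\Phi_m|+\eps^2\sum_{m\ge1}\EE|\Phi_m|=\tO(ng^{-5/2}).\qedhere
\]
\end{proof}

Next we compute the saving.

\begin{proposition}\label{prop:sigma2}
We have $\Sigma_2\le-\big(\frac18+o(1)\big)n/g^2$.
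\end{proposition}

\begin{proof}
Fix $m>g$, and write $z=z_m$, $x=sm$, and $w=e^{-2x}$. Then $x\ge\log L\ge1$ and $m\le gx$. In this proof all norms refer to $\tP$. We abbreviate $\tO(e^{x/2}X)$ to $O^*(X)$.

First we expand $u_m-\rho_m$. In Lemma~\ref{lem:onecar}(d) we have $3(b+1)=2m+3-z$, $b\le m$, and $n_1\le n/3$. Therefore
\begin{equation}\label{eq:H}
u_m-\rho_m\le n(1-\theta^{b+1})\Big(\frac1{m+1}-\frac2{2m+3-z}\Big)=\frac{n}{2m^2}\,H,
\end{equation}
where
\[
H=(1-z)\cdot\big(1-we^{s(z-3)}\big)\cdot\frac{2m^2}{(m+1)(2m+3-z)}.
\]
Suppose that $|z|\le m/4$. Then the last two factors are bounded. Since $1/m\le s$, they equal $1-w-wsz$ and $1+z/(2m)$, respectively, up to errors $O(s+s^2z^2)$. Thus
\[
H=-(1-w)z+H_0+\mathcal E,\qquad H_0=(1-w)\Big(1-\frac{z^2}{2m}\Big)+wsz^2,
\]
where $\mathcal E=O((1+|z|)(s+s^2z^2))$ if $|z|\le m/4$, and $\mathcal E=O(m^2)$ always. By Lemma~\ref{lem:fluct}(a),
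\begin{equation}\label{eq:Hnorms}
\|z\|_2=O(\sqrt{gx}),\qquad\|H_0\|_2=O(1),\qquad\|\mathcal E\|_2=O(s^{1/2}x^{3/2}).
\end{equation}

Second, we expand the weight. By Lemma~\ref{lem:tilt} and \eqref{eq:Q},
\begin{equation}\label{eq:weight}
\EE[I_mR_mH]=r_me^{-\lambda_m}\,\tE\big[e^{-V-Q}H\big],\qquad V=sz-s\sum_{l>m}r_lz_l,\qquad Q=\sum_{l>m}Q_l.
\end{equation}
Lemma~\ref{lem:fluct}(a) and \eqref{eq:sizes} give $\|V\|_p=\tO(\sqrt{px/g})$, so $\|e^{|V|}\|_4=O(e^{x/10})$ by \eqref{eq:subg}. As $Q\ge0$, we have $|e^{-V-Q}-1+V|\le e^{|V|}(Q+V^2)$. Lemma~\ref{lem:hazard}(a) therefore yields
\[
\|e^{-V-Q}-1+V\|_2=\tO(xe^{x/10}g^{-1}),\qquad\|e^{-V-Q}-1\|_2=\tO(xe^{x/10}g^{-1/2}).
\]
Combining these bounds with \eqref{eq:Hnorms} by the Cauchy--Schwarz inequality, we find that
\[
\tE\big[e^{-V-Q}H\big]=(1-w)\big(\tE[zV]-\tE z\big)+\tE H_0+O^*(\eta).
\]
By Lemma~\ref{lem:fluct}(c), \eqref{eq:sizes}, and Lemma~\ref{lem:hazard}(c),
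\[
\tE[zV]=2x(1-\lambda_m)+O^*(\eta),\qquad\tE H_0=2wx+O^*(\eta),\qquad-\tE z\le\lambda_m+O^*(\eta).
\]
Since $\lambda_m\le L$ and $x\ge\log L$, the main terms containing $w$ are $O(Lxe^{-2x})=O(L^{-1}\log L)$. Hence
\begin{equation}\label{eq:level}
\tE\big[e^{-V-Q}H\big]\le\lambda_m+2sm(1-\lambda_m)+o(1)+O^*(\eta).
\end{equation}

Third, we sum over $m$. The points $0=\lambda_n<\dots<\lambda_g=L$ partition $[0,L]$ into intervals of lengths $\lambda_{m-1}-\lambda_m=r_m\le\eps$. In particular, $\sum_{m>g}r_me^{-\lambda_m}=O(1)$. Also $\sum_mr_me^{sm/2}=\tO(1)$. So \eqref{eq:H}, \eqref{eq:weight}, and \eqref{eq:level} give
\begin{equation}\label{eq:sum}
\frac2n\,\Sigma_2\le\sum_{m>g}\frac{r_me^{-\lambda_m}\lambda_m}{m^2}+2s\sum_{m>g}\frac{r_me^{-\lambda_m}(1-\lambda_m)}m+o(g^{-2}).
\end{equation}
Put $\psi_m=\lambda_me^{-\lambda_m}$. Then $r_me^{-\lambda_m}(1-\lambda_m)=\psi_{m-1}-\psi_m+O(r_m^2)$ and $\psi_n=0$. Summation by parts turns the second term on the right of \eqref{eq:sum} into
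\[
\frac{2sLe^{-L}}{g+1}-2\sum_{m>g}\frac{s\lambda_me^{-\lambda_m}}{m(m+1)}+\tO(g^{-3})=-2\sum_{m>g}\frac{r_me^{-\lambda_m}}{m^2}+o(g^{-2}).
\]
Here we used $s\lambda_m=(1+o(1))(r_m-r_n)$ and $r_n=o(1/g)$. Consequently,
\begin{equation}\label{eq:riemann}
\frac{2g^2}n\,\Sigma_2\le\sum_{m>g}\Big(\frac gm\Big)^2(\lambda_m-2)e^{-\lambda_m}\,r_m+o(1).
\end{equation}

Fix $K>1$. We have $\lambda_m=(1+o(1))L^2e^{-sm}-o(1)$. So if $1/K\le\lambda_m\le K$, then $sm-2\log L$ is bounded in terms of $K$, and $g/m\to1/2$ uniformly as $L\to\infty$. These terms of \eqref{eq:riemann} form a Riemann sum converging to $\frac14\int_{1/K}^K(\lambda-2)e^{-\lambda}\,d\lambda$. Since $g/m\le1$, the other terms contribute $O(1/K)+o(1)$. Letting $K\to\infty$, we see that the right side of \eqref{eq:riemann} tends to
\[
\frac14\int_0^\infty(\lambda-2)e^{-\lambda}\,d\lambda=-\frac14.\qedhere
\]
\end{proof}

The last estimate explains the choice of $L$.

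\begin{proposition}\label{prop:sigma3}
We have $\Sigma_3\le o(n/g^2)$.
\end{proposition}

\begin{proof}
Suppose first that $g^4\le n$, so that $L=3\log g$. By Lemma~\ref{lem:hazard}(d), we have $\PP(I_g=1)=O(g^{-3})$. Both $\EE I_f$ and $\sum_{f<m\le g}\EE[I_mR_m]$ are at most this probability, and $\kappa_f,u_m\le n+1$. Lemma~\ref{lem:hazard}(b) gives $\sum_{m>f}\EE R_m=\tO(1)$. Thus $\Sigma_3\le\tO(1)+O(n/g^3)$. This is $o(n/g^2)$, because $n/g^2\ge g^2$.

Now suppose that $g^4>n$. Then $g>g_0$, so $g=f$ and the last sum in $\Sigma_3$ is empty. Also $e^{L}=n/g$. Lemma~\ref{lem:hazard}(b) gives
\[
\sum_{m>g}\Big(\EE R_m-\frac1{m+1}\Big)\le L+\tO(1/g)-\log\frac{n+2}{g+2}=\tO(1/g).
\]
By Lemma~\ref{lem:onecar}(c) and \eqref{eq:Gcrude}, we always have $\kappa_g\le u_g+O(\eps ns)\le(n/g)(1+\tO(1/g))$. So Lemma~\ref{lem:hazard}(d) gives $\EE[I_g\kappa_g]\le1+\tO(1/g)$. Therefore $\Sigma_3\le\tO(1/g)=\tO(e^{-L})\,n/g^2=o(n/g^2)$.
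\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:account} and Propositions~\ref{prop:sigma1}, \ref{prop:sigma2}, and~\ref{prop:sigma3}, there is an absolute constant $L_0$, independent of $g_0$, such that
\[
N(C_N(\mu)-U_N)\le-\frac n{9g^2}
\]
whenever $L\ge L_0$ and $n\ge g_0^4$. Take $g_0=\lceil e^{L_0/3}\rceil$, $M_0=g_0^4+1$, and $\alpha_0=1-\frac12e^{-L_0}$. If $M\ge M_0$ and $N\ge\alpha_0M$, then both $f$ and $g_0$ are at most $e^{-L_0}n$, and $3\log g\ge L_0$. Hence $L\ge L_0$. Since $N\le2n$ and $g\le g_0(f+1)$, the theorem holds with $c=1/(18g_0^2)$.
\end{proof}

\section{Further Problems}\label{sec:future}

We have not computed the constants in Theorem~\ref{thm:main}, and the proof applies only to large, heavily loaded tables.

\begin{problem}
Find the smallest $M$ for which \eqref{eq:ullman} fails. Is there an $\alpha>0$ such that \eqref{eq:ullman} holds whenever $N\le\alpha M$?
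\end{problem}

The saving in Proposition~\ref{prop:sigma2} comes from a single reserved spot. It is natural to try reserving many.

\begin{problem}
Determine the order of magnitude of $U_N-\min_\mu C_N(\mu)$. In particular, does $U_M-\min_\mu C_M(\mu)$ remain bounded as $M\to\infty$?
\end{problem}

\end{document}
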